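\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbG}{\mathbb{G}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
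\newcommand{\bmu}{\boldsymbol{\mu}}

\title[Superrigidity and K-stability of Fano WCIs]{Birational superrigidity and K-stability of higher dimensional Fano weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a well-formed and quasismooth terminal Fano weighted complete intersection of index $1$ is birationally superrigid and K-stable if its minimal log discrepancies at closed points are at least an explicit constant depending only on the codimension. No generality is assumed, and there is no further condition on the weights or the degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mbC$. Fano varieties are assumed to be $\mbQ$-factorial and terminal. A Fano variety of Picard number $1$ is \textit{birationally rigid} if every Mori fiber space birational to it is isomorphic to it. It is \textit{birationally superrigid} if, in addition, all its birational self-maps are biregular. The following conjecture has guided much of the work relating these properties to K\"ahler--Einstein metrics.

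\begin{Conj}[\cite{KOW}, cf.\ \cite{OO}]\label{conj}
Birational rigidity of a Fano variety implies its K-stability.
\end{Conj}

The principal testing ground is the class of well-formed and quasismooth weighted complete intersections (WCIs). In dimension $3$, rigidity of WCIs has been studied family by family in \cite{CPR, CP, OkI, AZ, Ok}. In index $1$, all $95$ families of hypersurfaces are birationally rigid, whereas $66$ of the $85$ families of codimension $2$ have no rigid member.

\begin{Thm}[\cite{CO, Ok}]
Conjecture~\ref{conj} holds for well-formed and quasismooth Fano $3$-fold WCIs.
\end{Thm}

In higher dimensions no such enumeration is available, and one needs a criterion which decides both properties without a list of weights. When all the weights are $1$, there is one.

\begin{Thm}[\cite{Zh}]\label{thm:Zh}
A smooth Fano complete intersection in $\mbP^{n+c}$ of index $1$, codimension $c$ and dimension $n \ge 10c$ is birationally superrigid and K-stable.
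\end{Thm}

This builds on \cite{Pu, dFEM, dF, Su}. It is extended to complete intersections in projective space with mild singularities in \cite{LZ}. Superrigid weighted hypersurfaces of large dimension with a quotient singular point are constructed in \cite{CSZ}, and K-stability of many weighted hypersurfaces is proved in \cite{ST1, ST2, CFST}.

For arbitrary weights, large dimension does not imply rigidity. There are nonrigid Fano WCIs of index $1$ and codimension $2$ in every dimension $n \ge 3$ (Example~\ref{ex:nonrigid}). Our main theorem replaces the dimension by
\[
m(X) := \min \{ \mld_{\msp} (X) \mid \msp \in X \text{ is a closed point} \},
\]
where $\mld_{\msp}(X)$ is the least log discrepancy of a divisor over $X$ with center $\msp$. If $X$ is smooth, then $m(X) = \dim X$. We set
\[
f(c) := (8c^2 + 20c)^{c+1}.
\]

\begin{Thm}\label{thm:main}
Let $X$ be a well-formed and quasismooth Fano WCI of index $1$ and codimension $c$. If $m(X) \ge f(c)$, then $X$ is birationally superrigid, $\alpha(X) \ge 2/3$, and $X$ is K-stable.
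\end{Thm}

The singularities need not be isolated, and divisors of small discrepancy with positive dimensional centers are allowed. The hypothesis follows from a simple bound on the singularities.

\begin{Cor}\label{cor:index}
Let $X$ be a well-formed and quasismooth Fano WCI of index $1$ and codimension $c$, all of whose points have Gorenstein index at most $r$. If $\dim X \ge f(c) r$, then $X$ is birationally superrigid and K-stable. In particular, for fixed $c$ and $r$, those $X$ which are not birationally superrigid form a bounded family.
\end{Cor}

The linear dependence on $r$ cannot be improved, by Example~\ref{ex:nonrigid}. Theorem~\ref{thm:crit} below gives a criterion in terms of the weights with constants that are only quadratic in $c$. One part of the proof needs no assumption on $m(X)$.

\begin{Thm}\label{thm:centers}
Let $X$ be a well-formed and quasismooth Fano WCI of index $1$, codimension $c$ and dimension at least $3$. Let $D \sim_{\mbQ} -K_X$ be an effective $\mbQ$-divisor. Then $\ord_E (D) \le a_X (E)$ for every exceptional prime divisor $E$ over $X$ whose center has dimension at least $c$. In particular, every maximal center of $X$ has dimension less than $c$.
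\end{Thm}

We do not settle Conjecture~\ref{conj}, and we do not classify the birationally rigid WCIs with $m(X) < f(c)$. In particular, Theorem~\ref{thm:main} does not apply to $3$-folds. We have not tried to optimize $f(c)$.

Theorem~\ref{thm:centers} combines a weighted version of the residual intersection method of Pukhlikov, Cheltsov and Suzuki \cite{Pu, Su} with a higher dimensional substitute for Kawamata's lemma on $3$-fold quotient points \cite{Ka}. For the remaining centers we follow Zhuang \cite{Zh} in studying the multiplier ideal of twice a movable boundary. The proof of Theorem~\ref{thm:Zh} cuts by general hyperplanes and counts sections, and a weighted projective space may have no hyperplanes at all. We instead bound the degrees of generators of the multiplier ideal on the affine cone. For this we need enough coordinates of small weight, and an arithmetic argument produces them when $m(X)$ is large.

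The paper is organized as follows. In \S\ref{sec:prelim} we fix notation. In \S\ref{sec:large} we prove Theorem~\ref{thm:centers}. In \S\ref{sec:lct} we estimate log canonical thresholds. In \S\ref{sec:proof} we prove Theorem~\ref{thm:main}, and \S\ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prelim}

For a prime divisor $E$ over $X$, we write $a_X(E)$ for the discrepancy and $A_X(E) = a_X(E)+1$ for the log discrepancy. We also use the term klt for pairs whose boundary is not effective.

\subsection{Basics on weighted complete intersections}

Let $S = \mbC[x_0, \dots, x_N]$ with $\deg x_i = a_i$. Until the end of \S\ref{sec:proof},
\[
X = (F_1 = \dots = F_c = 0) \subset \mbP(a_0, \dots, a_N)
\]
is a well-formed and quasismooth Fano WCI of index $1$, codimension $c \ge 1$ and dimension $n = N - c \ge 3$. As usual, no $F_j$ has a linear term. With $d_j = \deg F_j$, the index condition reads
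\[
\sigma := a_0 + \dots + a_N = d_1 + \dots + d_c + 1.
\]
We set $R = S/(F_1, \dots, F_c)$ and $C = \Spec R$. The variety $C^{\circ} = C \setminus \{0\}$ is smooth, and $\pi \colon C^{\circ} \to X$ denotes the quotient by $\mbG_m$. The class group of $X$ is freely generated by $H = -K_X$, and $H^0(X, kH) = R_k$ (see \cite{IF, PST}).

Let $\msq \in C^{\circ}$ lie over $\msp \in X$. Its stabilizer is $\bmu_r$, where
\[
r = r_{\msp} := \gcd \{ a_i \mid x_i(\msq) \ne 0 \}.
\]
By the slice theorem, there is a smooth locally closed $\bmu_r$-invariant subvariety $\Sigma \ni \msq$ of dimension $n$ such that $\mbG_m \times \Sigma \to C^{\circ}$ and $\Sigma/\bmu_r \to X$ are \'etale. We call $\Sigma$ a \textit{slice} at $\msq$. By well-formedness, $\Sigma \to X$ is \'etale in codimension $1$. We say that a function or a form has \textit{character} $b$ if every $\zeta \in \bmu_r$ multiplies it by $\zeta^b$. We use the following standard facts (see \cite[Proposition~5.20]{KM} for the last two).

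\begin{enumerate}
\item[(S1)] There is a nowhere vanishing $n$-form $\omega$ on $\Sigma$ of character $1$. It is obtained by contracting the residue form of $C^{\circ}$, which has degree $\sigma - \sum d_j = 1$, with the Euler vector field. In particular, $r_{\msp}$ is the Gorenstein index of $\msp \in X$.
\item[(S2)] Let $E$ be a prime divisor over $X$ whose center contains $\msp$. There is a prime divisor $E'$ over $\Sigma$ lying above $E$, whose center contains $\msq$ and has the same dimension as that of $E$. If $e$ is the ramification index, then $e \le r$ and $A_{\Sigma}(E') = e A_X(E)$. The valuation $\ord_{E'}/e$ takes integer values on $\mbC(\Sigma)^{\bmu_r}$.
\item[(S3)] For a $\mbQ$-divisor $\Delta$ on an open set $U \subset X$, the pair $(U, \Delta)$ is klt if and only if $(\pi^{-1}(U), \pi^*\Delta)$ is klt.
\end{enumerate}

\begin{Lem}\label{lem:mld}
\begin{enumerate}
\item For every $\msp \in X$, we have $n/r_{\msp} \le \mld_{\msp}(X) \le \sigma/r_{\msp}$.
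\item If $E$ is a prime divisor over $X$ with center $Z$, then $A_X(E) \ge m(X) - \dim Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
The lower bound in (1) follows from (S2), since a divisor over $\Sigma$ centered at $\msq$ has log discrepancy at least $n$. Write the singularity as $\frac{1}{r}(b_1, \dots, b_n)$, where $1 \le b_i \le r$ are the characters of local coordinates on $\Sigma$. The cotangent space of $\Sigma$ at $\msq$ has a basis consisting of $n$ of the $dx_i$, so $\sum b_i \le \sigma$. The toric divisor on the ray through $\frac{1}{r}(b_1, \dots, b_n)$ has center $\msp$ and log discrepancy at most $\sum b_i/r$. This proves (1).

For (2), take a log resolution on which $E$ appears, and blow up a component of the fiber of $E$ over a general point $\msp \in Z$. The resulting divisor has center $\msp$ and log discrepancy $A_X(E) + \dim Z$.
\end{proof}

\subsection{Maximal centers and K-stability}

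\begin{Def}
A subvariety $Z \subset X$ is a \textit{maximal center} if there are a movable linear system $\mcM \subset |kH|$ and an exceptional prime divisor $E$ over $X$ with center $Z$ such that $\ord_E(\mcM) > k\, a_X(E)$.
\end{Def}

These are the weak maximal centers of \cite{Ok}. The \textit{alpha invariant} $\alpha(X)$ is the infimum of $\lct(X; D)$ over all effective $\mbQ$-divisors $D \sim_{\mbQ} -K_X$.

\begin{Thm}\label{thm:NF}
\begin{enumerate}
\item \emph{(Noether--Fano inequality, \cite[Theorem~1.26]{CS})} If $X$ has no maximal center, then $X$ is birationally superrigid.
\item \emph{(\cite[Theorem~1.2]{SZ})} If $X$ is birationally superrigid and $\alpha(X) > 1/2$, then $X$ is K-stable.
\end{enumerate}
\end{Thm}

\subsection{Weighted order}

\begin{Def}
Let $\bmu_r$ act on a smooth variety and fix a point $\msq$. Choose a regular system of parameters $(u_i)$ at $\msq$ such that $u_i$ has character $b_i \in \{1, \dots, r\}$. For a nonzero germ $h$, the \textit{weighted order} $o_{\msq}(h)$ is the minimum of $\sum b_i \alpha_i$ over the monomials $u^{\alpha}$ in the Taylor series of $h$.
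\end{Def}

A nonconstant monomial of character $b \in \{1, \dots, r\}$ has weight at least $b$. Hence $o_{\msq}$ does not depend on the choice of parameters. It is at least the ordinary multiplicity.

Suppose that $r = r_{\msp}$ and $\Sigma$ is a slice at $\msq$. An element $G \in R_k$ pulls back to $t^k \cdot G|_{\Sigma}$ on $\mbG_m \times \Sigma$, where $t$ is the coordinate of $\mbG_m$. Therefore $o_{\msq}(G) = o_{\msq}(G|_{\Sigma})$.

\section{Exclusion of centers of large dimension}\label{sec:large}

This section proves Theorem~\ref{thm:centers}. We first bound the weighted order along a subvariety, and then show that this one bound controls all exceptional divisors.

\begin{Lem}\label{lem:order}
Let $Z \subset X$ be an irreducible closed subvariety with $\dim Z \ge c$, and let $\hat{Z} \subset C$ be its cone. Let $\bmu_r$ be the stabilizer of a general point of $\hat{Z}$. If $0 \ne G \in R_k$, then $o_{\msq}(G) \le k$ for general $\msq \in \hat{Z}$.
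\end{Lem}

\begin{proof}
The group $\bmu_r$ fixes $\hat{Z}$ pointwise, and all weighted orders in this proof refer to this group. Let $b_i \in \{1, \dots, r\}$ be congruent to $a_i$ modulo $r$. Note that $b_i \le a_i$.

Cover $C^{\circ}$ by open sets $U$ on which $n+1$ of the $x_i$ are \'etale coordinates, and let $\partial^{\alpha}$ denote the corresponding partial derivatives. For $\msq \in \hat{Z} \cap U$, the function $x_i - x_i(\msq)$ has character $b_i$. Thus $o_{\msq}(G) > k$ if and only if $\partial^{\alpha} G(\msq) = 0$ whenever $\sum b_i \alpha_i \le k$. This is a closed condition. If the lemma fails, we therefore have, for every $U$,
\begin{equation}\label{eq:vanish}
\partial^{\alpha} G|_{\hat{Z} \cap U} = 0 \quad \text{whenever} \quad \sum b_i \alpha_i \le k.
\end{equation}

Choose $y = (y_i) \in C$ with $G(y) \ne 0$, and define
\[
\varphi \colon \hat{Z} \times \mbA^1 \to \mbA^{N+1}, \qquad (z, s) \mapsto (z_i + y_i s^{a_i})_{0 \le i \le N}.
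\]
This is $\mbG_m$-equivariant for $\deg s = 1$. Since $\hat{Z} \subset C$, we can write $F_j \circ \varphi = s F'_j$ with $F'_j$ homogeneous. All the $F'_j$ vanish at $(0,1)$, because $\varphi(0,1) = y$. Let $T$ be an irreducible component of $(F'_1 = \dots = F'_c = 0)$ through $(0,1)$. Then $T$ is $\mbG_m$-invariant, $\varphi(T) \subset C$, the function $G \circ \varphi$ is nonzero on $T$, and
\[
\dim T \ge \dim Z + 2 - c \ge 2.
\]

Let $T^{\nu}$ be the normalization of $T$. We claim that $(G \circ \varphi)/s^{k+1}$ is regular on $T^{\nu}$. It suffices to check this at a prime divisor $\Gamma \subset (s = 0)$. The map $\Gamma \to \hat{Z}$ is finite and $\dim \Gamma \ge 1$, so the generic point of $\Gamma$ is sent into one of the sets $U$. The two morphisms $z, \varphi \colon \Spec \mcO_{T^{\nu}, \Gamma} \to U$ agree at the closed point. Taylor's formula in the completed local ring gives
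\[
G \circ \varphi = \sum_{\alpha} \frac{(\partial^{\alpha} G)(z)}{\alpha!} \prod_i (y_i s^{a_i})^{\alpha_i}.
\]
By \eqref{eq:vanish}, every nonzero term has $\sum a_i \alpha_i \ge \sum b_i \alpha_i \ge k+1$. This proves the claim.

We have found a nonzero regular function of degree $-1$ on $T^{\nu}$. This is impossible, since the coordinate ring of $T^{\nu}$ is a domain integral over a nonnegatively graded ring.
\end{proof}

The next lemma uses the index condition through (S1).

\begin{Lem}\label{lem:can}
Let $\msq \in C^{\circ}$ lie over $\msp \in X$. Let $0 \ne G \in R_k$, and let $D \in |kH|$ be its divisor. Suppose that $o_{\msq}(G) \le k$ with respect to $\bmu_{r_{\msp}}$. Then $\ord_E(D) \le k\, a_X(E)$ for every exceptional prime divisor $E$ over $X$ whose center contains $\msp$.
\end{Lem}

\begin{proof}
Take $\Sigma$, $E'$ and $e$ as in (S2), and set $v = \ord_{E'}/e$ and $\lambda = a_X(E)$. Since $X$ is terminal, $\lambda > 0$. Let $u_1, \dots, u_n$ be parameters of $\Sigma$ at $\msq$ with characters $b_i \in \{1, \dots, r_{\msp}\}$, and set $\partial_i = \partial/\partial u_i$. We claim that
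\begin{equation}\label{eq:deriv}
v(h) - v(\partial_i h) \le b_i \lambda
\end{equation}
for every eigenfunction $h \in \mcO_{\Sigma, \msq}$ with $\partial_i h \ne 0$.

The center of $E'$ has dimension at most $n-2$. So, on a smooth model carrying $E'$, the $(n-1)$-form $\eta = \bigwedge_{j \ne i} du_j$ restricts to zero on $E'$. It follows that
\[
\frac{dh}{h} \wedge \eta = \pm \frac{\partial_i h}{h} \, du_1 \wedge \dots \wedge du_n
\]
is regular at the generic point of $E'$. The form $du_1 \wedge \dots \wedge du_n$ vanishes there to order $A_{\Sigma}(E') - 1 = e(\lambda+1) - 1$. Hence
\begin{equation}\label{eq:strict}
v(h) - v(\partial_i h) < \lambda + 1.
\end{equation}

Next, let $\theta$ be a nonzero rational $n$-form on $X$, and write $\omega = \psi \theta$ on $\Sigma$, with $\omega$ as in (S1). The rational function $\psi$ has character $1$. From
\[
\ord_{E'}(\omega) + 1 = e(\lambda+1), \qquad \ord_{E'}(\theta) + 1 = e(\ord_E(\theta) + 1),
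\]
we get $v(\psi) \equiv \lambda \pmod{\mbZ}$. The function $h/(\psi^{b_i} \partial_i h)$ is invariant, so $v(h) - v(\partial_i h) - b_i \lambda$ is an integer. By \eqref{eq:strict}, this integer is less than $1 - (b_i - 1)\lambda \le 1$. This proves \eqref{eq:deriv}.

Set $g = G|_{\Sigma}$. By assumption there is $\alpha$ with $\sum b_i \alpha_i \le k$ such that $\partial^{\alpha} g$ is a unit at $\msq$. Then $v(\partial^{\alpha} g) = 0$, and repeated use of \eqref{eq:deriv} gives
\[
\ord_E(D) = v(g) \le \lambda \sum b_i \alpha_i \le k \lambda. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
For a suitable $k > 0$, the divisor $kD$ is defined by an element $G \in R_k$. Apply Lemma~\ref{lem:order} to the center $Z$ of $E$, and then Lemma~\ref{lem:can} at a general point of $Z$.
\end{proof}

\section{Log canonical thresholds}\label{sec:lct}

The aim of this section is to prove the following.

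\begin{Thm}\label{thm:lct}
Suppose that there are a subset $\Lambda \subset \{0, \dots, N\}$ and a real number $w > 0$ such that
\begin{equation}\label{eq:light}
X \cap \bigcap_{i \in \Lambda} (x_i = 0) = \emptyset, \qquad
\max_{i \in \Lambda} a_i \le w, \qquad
\sum_{i \in \Lambda} a_i \ge (4c^2 + 10c) w.
\end{equation}
Then the following hold.
\begin{enumerate}
\item $\alpha(X) \ge 2/3$.
\item For every movable linear system $\mcM \subset |kH|$ and every prime divisor $E$ over $X$, we have $\ord_E(\mcM) \le \frac{3}{4} k A_X(E)$.
\end{enumerate}
\end{Thm}

\subsection{Dimension of non-klt loci}

We use the following multiplicity bound.

\begin{Thm}[{\cite[Proposition~2.1]{Su}}]\label{thm:Suzuki}
Let $Y \subset \mbP^N$ be a smooth complete intersection of codimension $c$ with hyperplane class $L$. Let $\Gamma$ be an effective cycle of pure codimension $q$ on $Y$ which is rationally equivalent to $\ell L^q$. Then $\Gamma$ has multiplicity at most $\ell$ at a general point of every closed subvariety of dimension at least $qc$.
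\end{Thm}

To apply it, we cover $X$ by a smooth complete intersection. Finite coverings are also used for weighted hypersurfaces in \cite{ST1}. Here the covering is given by general forms, so that no condition on the weights is needed.

\begin{Lem}\label{lem:codim2}
Let $G_1, G_2 \in R_k$ define divisors without a common component. Let $Z \subset X$ be an irreducible closed subvariety with $\dim Z \ge 2c$. Then the ideal $(G_1, G_2)$ has log canonical threshold at least $2/k$ at a general point of the cone $\hat{Z} \subset C$.
\end{Lem}

\begin{proof}
Fix $\msq \in \hat{Z} \setminus \{0\}$. Let $\mathcal{G}$ be the vector space of tuples $g = (g_0, \dots, g_N)$, where $g_i$ is a form of degree $a_i$ in $N+1$ variables of degree $1$. The evaluation map
\[
\mathcal{G} \times (\mbA^{N+1} \setminus \{0\}) \to \mbA^{N+1}
\]
is smooth. For general $g$, the $g_i$ have no common zero except the origin, so $g \colon \mbA^{N+1} \to \mbA^{N+1}$ is finite. By generic smoothness, the schemes $g^{-1}(C^{\circ})$ and $g^{-1}(\msq)$ are smooth. Thus
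\[
Y := (F_1 \circ g = \dots = F_c \circ g = 0) \subset \mbP^N
\]
is a smooth complete intersection of codimension $c$. Moreover, $g$ is \'etale over $\msq$, hence over a general point of $\hat{Z}$.

Let $Z' \subset Y$ be an irreducible subvariety mapping onto $Z$. We may assume that $G_1$ and $G_2$ vanish on $Z$. The forms $G_1 \circ g$ and $G_2 \circ g$ cut out a subscheme of codimension $2$ and class $k^2 L^2$ on $Y$. By Theorem~\ref{thm:Suzuki}, it has multiplicity at most $k^2$ at a general point of $Z'$. Its ideal therefore has multiplicity at most $k^2$ on a general smooth surface germ through this point. An ideal $\mathfrak{a}$ of finite colength on such a germ satisfies $e(\mathfrak{a}) \lct(\mathfrak{a})^2 \ge 4$ by \cite[Theorem~0.1]{dFEM}. So the threshold is at least $2/k$ on the surface. Restriction to a smooth subvariety does not increase the threshold, so the same bound holds on $Y$. It passes to the cone over $Y$, and descends along the \'etale map $g$.
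\end{proof}

\subsection{Ideals generated in bounded weighted degree}

\begin{Lem}\label{lem:ideal}
Give the variables of $\mbC[y_1, \dots, y_l]$ positive integer weights. Let $I$ be a proper ideal generated by polynomials of weighted degree at most $\delta$, whose zero locus has dimension at most $s < l$. Suppose that any $l - s$ of the weights have sum at least $\tau$. Then $\lct(\mbA^l; I) \ge \tau/\delta$.
\end{Lem}

\begin{proof}
Suppose that $(\mbA^l, I^{\gamma})$ is not klt for some rational $\gamma < \tau/\delta$. Let $V$ be an irreducible component of the non-klt locus, so that $\dim V \le s$. Choose $\dim V$ coordinates which are algebraically independent on $V$, and assign general values to them. Multiplier ideals commute with restriction to a general fiber \cite[Theorem~9.5.35]{La}. We obtain an affine space $\mbA$ on which the non-klt locus of $(I|_{\mbA})^{\gamma}$ has an isolated point. The weights $b_1, \dots, b_q$ of the coordinates of $\mbA$ satisfy $\sum b_i \ge \tau > \gamma \delta$.

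After dividing the $b_i$ and $\delta$ by $\gcd(b_i)$, the compactification $\mbP = \mbP(1, b_1, \dots, b_q)$ of $\mbA$ is well-formed. Let $H_{\infty} = \mbP \setminus \mbA$. Let $\Delta$ be $\gamma$ times the average of the closures of sufficiently many divisors defined by general linear combinations of the generators of $I|_{\mbA}$. On $\mbA$, the multiplier ideals of $\Delta$ and of $(I|_{\mbA})^{\gamma}$ agree \cite[Proposition~9.2.26]{La}. The degree of $\Delta$ is at most $\gamma \delta < \sum b_i$, so $-(K_{\mbP} + H_{\infty} + \Delta)$ is ample. But the non-klt locus of $(\mbP, H_{\infty} + \Delta)$ contains $H_{\infty}$ and has an isolated point in $\mbA$. This contradicts the Koll\'ar--Shokurov connectedness theorem \cite[Theorem~5.48]{KM}.
\end{proof}

\subsection{Multiplier ideals on the affine cone}

\begin{Prop}\label{prop:klt}
Assume \eqref{eq:light}. Let $\Delta \sim_{\mbQ} \kappa H$ be an effective $\mbQ$-divisor with $\kappa < 2$. If the non-klt locus of $(X, \Delta)$ has dimension at most $2c - 1$, then $(X, \frac{2}{3} \Delta)$ is klt.
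\end{Prop}

\begin{proof}
We may assume that $(X, \Delta)$ is not klt. Let $\mcJ$ be the multiplier ideal of $(C^{\circ}, \pi^*\Delta)$. Then $J = H^0(C^{\circ}, \mcJ)$ is a proper homogeneous ideal of $R$, and $B = R/J$ has dimension at most $2c$ by (S3). Let $\mfm$ be the irrelevant ideal of $R$.

\smallskip
\textit{Step 1: $H^i_{\mfm}(B)_k = 0$ for all $i$ and all $k \ge 1$.}

Fix $k \ge 1$ and a Weil divisor $L \sim kH$. Let $\mu \colon Y \to X$ be a log resolution of $X$ and of the supports of $\Delta$ and $L$. A local function $h$ on $C^{\circ}$ belongs to $\mcJ$ if and only if $(C^{\circ}, \pi^*\Delta - \operatorname{div}(h))$ is klt. By (S3), the degree $k$ part of $\pi_* \mcJ$ is therefore
\[
\mu_* \mcO_Y \bigl( K_Y + \lceil \mu^*(L - K_X - \Delta) \rceil \bigr).
\]
The divisor $L - K_X - \Delta \sim_{\mbQ} (k + 1 - \kappa) H$ is ample. So this sheaf has no higher cohomology, by the absolute and relative Kawamata--Viehweg vanishing theorems. As $\pi$ is affine, we get
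\[
H^{i+1}_{\mfm}(J)_k = H^i(C^{\circ}, \mcJ)_k = 0 \qquad (i \ge 1).
\]
Also $H^i_{\mfm}(R)_k = 0$ for all $i$, since $R$ is a complete intersection with $\omega_R \cong R(-1)$. The assertion for $i \ge 1$ follows from $0 \to J \to R \to B \to 0$. For $i = 0$, it holds because $J$ is saturated.

\smallskip
\textit{Step 2: equations for $B$.}

Let $P = \mbC[x_i \mid i \in \Lambda]$. By \eqref{eq:light}, $B$ is a finite $P$-module, and its local cohomology at the irrelevant ideal of $P$ is $H^{\bullet}_{\mfm}(B)$. Let $W$ be the graded vector space spanned by the variables of $P$. The Koszul complex $\bigwedge^{\bullet} W \otimes B$ computes $\Tor^P_{\bullet}(B, \mbC)$. Its homology is supported at the origin, so it is unchanged by taking local cohomology of the complex. The resulting spectral sequence shows that $\Tor^P_q(B, \mbC)$ has a filtration by subquotients of
\[
\textstyle \bigwedge^{q+i} W \otimes H^i_{\mfm}(B), \qquad 0 \le i \le 2c.
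\]
By Step 1, $\Tor^P_q(B, \mbC)$ vanishes in degrees greater than $(2c+q)w$. Hence the $P$-module $B$ has homogeneous generators $e_1 = 1, e_2, \dots, e_t$ of degree at most $2cw$, whose relations are generated in degree at most $(2c+1)w$.

Let $P' = \mbC[x_i \mid a_i \le 2cw]$, which contains $P$. Each $e_j$ lifts to $P'$, so $P' \to B$ is surjective. Let $I$ be its kernel. Let $I_0 \subset I$ be generated by the relations just mentioned, together with relations expressing each $x_i e_j$, for $x_i \in P'$, as a $P$-linear combination of $e_1, \dots, e_t$. Then $P'/I_0$ is generated as a $P$-module by the $e_j$, and these satisfy all the defining relations of $B$. Hence $I_0 = I$. In particular, $I$ is generated in degree at most $4cw$.

\smallskip
\textit{Step 3: $\lct(C^{\circ}; \mcJ) \ge 2$.}

The zero locus of $I$ has dimension at most $2c$. If any $2c$ variables of $P'$ are deleted, the remaining weights have sum at least
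\[
\sum_{i \in \Lambda} a_i - 2cw \ge 4cw(c+2).
\]
Lemma~\ref{lem:ideal} gives $\lct(I) \ge c+2$. The preimage $\tilde{J} \subset S$ of $J$ contains $I$, so $\lct(\mbA^{N+1}; \tilde{J}) \ge c+2$.

Let $\msq \in C^{\circ}$ lie in the zero locus of $J$. The $F_j$ are part of an analytic coordinate system of $\mbA^{N+1}$ at $\msq$. In these coordinates, $\tilde{J}$ is the sum of $(F_1, \dots, F_c)$ and the ideal $\mcJ$ written in the remaining coordinates. Thresholds are additive for sums of ideals in disjoint sets of variables, so
\[
\lct_{\msq}(C^{\circ}; \mcJ) = \lct_{\msq}(\mbA^{N+1}; \tilde{J}) - c \ge 2.
\]

\smallskip
We finish as in \cite[Theorem~1.6]{Zh}. For a prime divisor $E$ over $C^{\circ}$, the definition of the multiplier ideal and Step 3 give
\[
\ord_E(\pi^*\Delta) - A_{C^{\circ}}(E) < \ord_E(\mcJ) \le \tfrac{1}{2} A_{C^{\circ}}(E).
\]
Thus $(C^{\circ}, \frac{2}{3} \pi^*\Delta)$ is klt, and we conclude by (S3).
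\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
(1) Let $D \sim_{\mbQ} H$ be effective, and let $0 < \kappa < 1$ be rational. By Lemma~\ref{lem:order}, $\pi^*D$ has multiplicity at most $1$ at a general point of $\hat{Z}$ whenever $\dim Z \ge c$. So the non-klt locus of $(X, \kappa D)$ has dimension less than $c$. By Proposition~\ref{prop:klt}, $(X, \frac{2}{3} \kappa D)$ is klt. Now let $\kappa \to 1$.

(2) Choose two members of $\mcM$ without a common component, defined by $G_1, G_2 \in R_k$. Let $0 < \kappa < 2$ be rational. Let $\Delta$ be $\kappa/k$ times the average of sufficiently many general members of the pencil that they span. On $C^{\circ}$, the multiplier ideals of $\pi^*\Delta$ and $(G_1, G_2)^{\kappa/k}$ agree. By Lemma~\ref{lem:codim2}, the non-klt locus of $(X, \Delta)$ has dimension at most $2c - 1$. Proposition~\ref{prop:klt} gives
\[
\frac{\kappa}{k} \ord_E(\mcM) \le \ord_E(\Delta) < \frac{3}{2} A_X(E).
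\]
Now let $\kappa \to 2$.
\end{proof}

\section{Proof of birational superrigidity and K-stability}\label{sec:proof}

\subsection{A criterion in terms of weights}

\begin{Thm}\label{thm:crit}
Suppose that \eqref{eq:light} holds for some $\Lambda$ and $w$, and that $m(X) \ge c+3$. Then $X$ is birationally superrigid, $\alpha(X) \ge 2/3$, and $X$ is K-stable.
\end{Thm}

\begin{proof}
Let $\mcM \subset |kH|$ be movable, and let $E$ be an exceptional prime divisor over $X$ with center $Z$. If $\dim Z \ge c$, then $\ord_E(\mcM) \le k\, a_X(E)$ by Theorem~\ref{thm:centers}. If $\dim Z \le c-1$, then $A_X(E) \ge 4$ by Lemma~\ref{lem:mld}(2), and Theorem~\ref{thm:lct}(2) gives
\[
\ord_E(\mcM) \le \tfrac{3}{4} k A_X(E) \le k (A_X(E) - 1) = k\, a_X(E).
\]
So $X$ has no maximal center. The assertions follow from Theorems~\ref{thm:NF} and \ref{thm:lct}(1).
\end{proof}

\subsection{Coordinates of small weight}

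It remains to find $\Lambda$ and $w$. Some weights may be comparable to $\sigma$, so we cannot always use all the coordinates. We show that the small ones suffice unless $X$ has a point of large index.

\begin{Lem}\label{lem:arith}
Let $K > 1$ be a real number, and suppose that $r_{\msp} \le \sigma/K^{c+1}$ for all $\msp \in X$. Set $\Lambda = \{ i \mid a_i \le \sigma/K \}$. Then the coordinates $x_i$ with $i \in \Lambda$ have no common zero on $X$, and $\sum_{i \in \Lambda} a_i > \sigma/2$.
\end{Lem}

\begin{proof}
Suppose that there is a common zero $\msq \in C^{\circ}$. Choose it so that $T = \{ i \mid x_i(\msq) \ne 0 \}$ is minimal. Then $a_i > \sigma/K$ for $i \in T$. Let $C_T$ be the intersection of $C$ with the coordinate subspace $\mbA^T$. By minimality, $C_T \cap (x_i = 0) = \{0\}$ for $i \in T$. Hence $\dim C_T = 1$, and $q := |T| - 1 \le c$.

Let $M \subset \mbZ^T$ be generated by the differences $\alpha - \beta$, where $x^{\alpha}$ and $x^{\beta}$ occur in the same polynomial $F_j|_{\mbA^T}$. The subtorus of $\mbG_m^T$ annihilated by $M$ preserves $C_T$ and acts freely on $\msq$, so $M$ has rank at least $q$. Since $M$ is orthogonal to $(a_i)_{i \in T}$, its rank is exactly $q$.

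Form a matrix whose rows are $q$ independent such differences. The exponent vectors $\alpha$ and $\beta$ have nonnegative entries with sum less than $K$, because $d_j < \sigma$. Each row therefore lies in $K$ times the convex hull of the vectors $0$, $\pm \mathbf{e}_i$ and $\mathbf{e}_i - \mathbf{e}_j$, where the $\mathbf{e}_i$ are the standard basis vectors. A matrix with rows of this kind is totally unimodular. By multilinearity, all maximal minors of our matrix have absolute value at most $K^q$. For $q = 0$, the only minor is $1$.

The vector of signed maximal minors is a nonzero integer multiple of the primitive vector $(a_i/r_{\msp})_{i \in T}$, where $\msp = \pi(\msq)$. Hence, for $i \in T$,
\[
r_{\msp} \ge \frac{a_i}{K^q} > \frac{\sigma}{K^{c+1}}.
\]
This contradiction proves the first assertion.

Let $a'_1 \ge \dots \ge a'_h$ be the weights with index outside $\Lambda$, and order the degrees so that $d_1 \ge \dots \ge d_c$. Fix $l \le h$. On the coordinate subspace corresponding to $a'_1, \dots, a'_l$, the $F_j$ have no common zero other than the origin. So at least $l$ of them restrict to nonzero polynomials. Each of these has degree at least $2a'_l$, since it has no linear term. Thus $h \le c$ and $d_l \ge 2a'_l$. Summing over $l$, we obtain $2 \sum a'_l \le \sum d_j < \sigma$, which is the second assertion.
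\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $K = 8c^2 + 20c$, so that $f(c) = K^{c+1}$. By Lemma~\ref{lem:mld}(1), we have $r_{\msp} \le \sigma/m(X) \le \sigma/K^{c+1}$ for all $\msp \in X$. Let $\Lambda$ be as in Lemma~\ref{lem:arith}, and set $w = \sigma/K$. Then
\[
\sum_{i \in \Lambda} a_i > \frac{\sigma}{2} = (4c^2 + 10c) w,
\]
and so \eqref{eq:light} holds. Since $f(c) \ge c+3$, Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
By Lemma~\ref{lem:mld}(1), $m(X) \ge \dim X / r$, which gives the first assertion. The second follows because terminal Fano varieties of bounded dimension form a bounded family \cite[Theorem~1.1]{Bi}.
\end{proof}

\section{Examples}\label{sec:ex}

We write $a^l$ for the weight $a$ repeated $l$ times. In the first two examples we apply Theorem~\ref{thm:crit} with $\Lambda = \{0, \dots, N\}$.

\begin{Ex}\label{ex:isolated}
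Let $r \ge 2$ and $k \ge 4c + 10$. Let $X$ be any quasismooth intersection of $c$ hypersurfaces of degree $kr+1$ in $\mbP(1^l, r)$, where $l = c(kr+1) + 1 - r$. Then $X$ has index $1$ and dimension $n = (ck-1)r + 1$. Its only singular point is of type $\frac{1}{r}(1^n)$, which is terminal, and $m(X) = n/r > ck - 1 \ge c+3$. Condition \eqref{eq:light} holds with $w = r$. Thus $X$ is birationally superrigid and K-stable.
\end{Ex}

\begin{Ex}
Let $X \subset \mbP(1^3, 2^{n-1})$ be any quasismooth hypersurface of degree $2n$, where $n \ge 14$. It has dimension $n$ and index $1$. It is singular in codimension $3$, with transversal type $\frac{1}{2}(1,1,1)$. Condition \eqref{eq:light} holds with $w = 2$, and $m(X) \ge n/2 \ge 4$. Thus $X$ is birationally superrigid and K-stable. The blowup of the singular locus has discrepancy $1/2$. Theorem~\ref{thm:lct} does not exclude it, so Theorem~\ref{thm:centers} is needed here.
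\end{Ex}

\begin{Ex}\label{ex:nonrigid}
Take the construction of Example~\ref{ex:isolated} with $c = 2$, but with $k = 1$:
\[
X = (z x_0 - g_0 = z x_1 - g_1 = 0) \subset \mbP(1^{r+3}, r),
\]
where $\deg z = r$ and $g_0, g_1$ are general forms of degree $r+1$ in $x_0, \dots, x_{r+2}$. This is a well-formed and quasismooth Fano WCI of index $1$ and dimension $r+1$. Its only singular point is of type $\frac{1}{r}(1^{r+1})$, and $m(X) = 1 + 1/r$.

A general fiber of $(x_0 : x_1) \colon X \dashrightarrow \mbP^1$ is birational to the hypersurface $(g_1 = t g_0)$ in $(x_1 = t x_0) \cong \mbP^{r+1}$. This is a smooth hypersurface of degree $r+1$, hence Fano. Running the minimal model program over $\mbP^1$, we see that $X$ is birational to a Mori fiber space with positive dimensional base. So $X$ is not birationally rigid. Therefore $m(X)$ cannot be replaced by $\dim X$ in Theorem~\ref{thm:main}, and the bound in Corollary~\ref{cor:index} must grow at least linearly in $r$ when $c = 2$.
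\end{Ex}

\end{document}
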